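# Epstein–Penner decompositions without strict convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Long extended the Epstein–Penner decomposition to strictly convex projective manifolds of finite volume. We extend it to properly convex manifolds with generalized cusps of every type, in every dimension. The construction is continuous even when cusps change type. We classify the discrete orbits in the light cone and determine exactly when they give a finite ideal polyhedral decomposition. We also obtain such a decomposition for every noncompact finite-volume properly convex manifold with integral holonomy, with no assumption on its ends.

## 1. Introduction

Let $n\ge2$, $N=n+1$ and $V=\mathbb R^N$. Let $C\subset V$ be an open convex cone whose closure contains no line, and put $\Omega=\mathbb P(C)$. A *properly convex manifold* is $M=\Omega/\Gamma$, where $\Gamma\subset SL^\pm(V)$ is discrete, torsion free and preserves $C$. The *light cone* is $\partial C\setminus\{0\}$. We call a subset of $V$ *discrete* if it meets every bounded set in a finite set.

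For a nonempty $\Gamma$-invariant subset $P$ of the light cone that is closed in $V$, put
$$K=\operatorname{conv}(P)+\overline C .$$
Consider the proper faces of $K$ that meet $C$. The projectivizations of their relative interiors are the *cells* of $P$, and they partition $\Omega$ (§3). We say that $P$ gives a *finite ideal decomposition* if these faces are polytopes with vertices in $P$, and the cells are locally finite and fall into finitely many $\Gamma$-orbits.

### Previous results

Epstein and Penner [EP] constructed finite ideal decompositions of cusped hyperbolic manifolds. Kojima [Ko] gave an analogue for hyperbolic manifolds with geodesic boundary.

Cooper and Long [CL] proved that if $\Omega$ is **strictly** convex, then the light-cone vector fixed by a maximal cusp group has a discrete orbit. In finite volume they deduced a finite ideal decomposition. For one cusp it is canonical and varies continuously. They left the properly convex case open.

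The later work [TW, HT, HLTT] concerns strictly convex cusped surfaces. Haraway and Tillmann [HT] propose an extension in which cusps can open into boundary components. For groups preserving a lattice there is the reduction theory of Voronoi and Ash [AMRT] for self-dual homogeneous cones. Looijenga [Lo] extended it to groups of "polyhedral type", a finiteness condition that is taken as a hypothesis.

The main ends studied in the properly convex setting are the *generalized cusps* of Cooper, Long and Tillmann [CLT2]; see [Ba, BM, Bo] for examples and [CT] for their ubiquity. Ballas, Cooper and Leitner [BCL] showed that each is equivalent to a standard model, a *$\psi$-cusp*, which has a *type* $t\in\{0,\dots,n\}$. Type $0$ is a hyperbolic cusp. For $t>0$ the cusp group fixes no light-cone vector, so the construction of [CL] has no starting point. I know of no earlier convex hull decomposition for general manifolds with such ends.

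### New results

The first theorem assumes nothing about strict convexity, volume, or the group of the end. Say that a light-cone vector $v$ *points into* a cone $B\subset C$ if, for every $x\in C$, we have $x+sv\in B$ for all large $s$.

**Theorem A.** *Let $E\subset M$ be a connected codimension-zero submanifold that is a closed subset and has nonempty compact boundary. Let $B\subset C$ be the cone over a component of its preimage, with stabilizer $\Lambda$. Let $D$ be a $\Lambda$-invariant set of vectors pointing into $B$, with $0\notin\overline D$. Then each bounded subset of $V$ meets $\gamma D$ for only finitely many $\gamma\in\Gamma/\Lambda$.*

*In particular, if $v$ points into $B$, then $\Gamma v$ is discrete if and only if $\Lambda v$ is.*

The discreteness theorem of [CL] is the case of a type $0$ cusp, where $\Lambda v=\{v\}$.

We say $M$ *has generalized cusps* if it is the union of a compact set and finitely many (at least one) disjoint closed subsets, each projectively isomorphic to a $\psi$-cusp. The volume may be infinite. Let $\mathcal B$ be the set of cones over the lifts of these cusps.

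The ideal boundary of $B\in\mathcal B$ is the closure of a relatively open simplicial cone $F_B\subset\partial C$. In §4 we define an explicit hypersurface $D_B$ of $F_B$, canonical up to scale. For type $0$ it is the single vector used in [CL]. We choose one scale for each cusp of $M$.

**Theorem B.** *Suppose $M$ has generalized cusps, and let $P=\bigcup_B D_B$.*

1. *Every cell embeds in $M$ and is the relative interior of an ideal polytope. Its vertices lie in the simplices $\mathbb P(F_B)$, at most one in each. Call the $B$ that occur its* labels.
2. *Only finitely many sets of labels occur modulo $\Gamma$, and only finitely many occur among the cells meeting a given compact subset of $\Omega$.*
3. *If $M$ has one cusp, the decomposition involves no choices. If all cusps have type $0$, it is a finite ideal decomposition, and it is that of [CL] when $\Omega$ is strictly convex.*

For positive types these cells can come in continuous families. The next theorem says when this can be avoided. Call a cusp *rational* if its group has discrete image in $GL(\operatorname{span}F_B)$.

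**Theorem C.** *Suppose $M$ has generalized cusps, and let $v$ be a light-cone vector.*

1. *$\Gamma v$ is bounded away from $0$ if and only if $v\in F_B$ for some $B$. It is discrete if and only if, in addition, that cusp is rational.*
2. *If all cusps are rational, then every finite union of orbits in $\bigcup_B F_B$ that meets each $F_B$ gives a finite ideal decomposition. The decomposition of Theorem B determines a canonical such union.*
3. *Conversely, suppose $\Omega$ is covered by the translates of finitely many polytopes, each spanned by vectors of $\overline C\setminus\{0\}$ with discrete orbits. Then all cusps are rational.*

So a manifold with one rational cusp has a canonical decomposition into finitely many ideal polytopes. Types $0$, $n-1$ and $n$ are always rational. In dimension $3$, the only irrational cusps are those of type $1$ with no nontrivial unipotent element.

**Theorem D.** *Consider properly convex structures with generalized cusps on a fixed manifold. Suppose a sequence of their developing maps converges, uniformly on compact sets, to the developing map of another such structure. The types may change in the limit. Given scales for the limit, the scales along the sequence can be chosen so that, in Theorem B:*

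1. *the hypersurfaces $\partial K_k\cap C_k$ converge to $\partial K\cap C$, locally uniformly as radial graphs;*
2. *every Hausdorff limit of closed cells meeting a fixed compact subset of $\Omega$ is the convex hull of some vertices of one closed cell of the limit structure.*

The last theorem allows arbitrary ends, and does not assume that $\Gamma$ is finitely generated.

**Theorem E.** *Let $M$ be a noncompact properly convex manifold of finite Hilbert volume. Suppose $\Gamma$ preserves a lattice $L\subset V$. Then $P=(L\cap\partial C)\setminus\{0\}$ is nonempty and gives a finite ideal decomposition.*

## 2. Discreteness

Write $x\le y$ if $y-x\in\overline C$. Let $C^*$ be the open cone of linear forms that are positive on $\overline C\setminus\{0\}$, and fix $\ell\in C^*$. The sets $\overline C\cap\{\ell\le R\}$ are compact.

In place of Vinberg's characteristic function, used in [CL], we use the volume of a Macbeath region:
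$$\sigma(x)=\operatorname{vol}(J_x)^{1/N},\qquad J_x=\{y:0\le y\le x\},\qquad x\in\overline C .$$
Convergence of closed cones means Hausdorff convergence of their intersections with the unit ball.

**Lemma 1.**

(a) *$\sigma$ is $\Gamma$-invariant, monotone, homogeneous of degree one, positive on $C$ and zero on $\partial C$.*

(b) *If $x\in C$ and $v\in\overline C\setminus\{0\}$, then $\sigma(x+sv)\to\infty$ as $s\to\infty$.*

(c) *If $\overline C_k\to\overline C$ and $x_k\in\overline C_k$ tends to $x$, then $\sigma_k(x_k)\to\sigma(x)$. In particular $\sigma$ is continuous on $\overline C$.*

*Proof.* If $x\in\partial C$, then $J_x$ lies in a supporting hyperplane. The rest of (a) is immediate. For (b), $J_{x+sv}$ contains $J_x+[0,s]v$. For (c), the sets $\overline C_k\cap(x_k-\overline C_k)$ are eventually uniformly bounded, and their indicator functions converge off the null set $\partial C\cup(x-\partial C)$. ∎

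In the setting of Theorem A, with $D\neq\emptyset$, choose a compact set $Q\subset\{\sigma=1\}$ such that the frontier of $B$ in $C$ lies in $\mathbb R_+\Lambda Q$. Put
$$\varepsilon=\inf_D\ell\,\big/\max_Q\ell>0. \tag{1}$$

**Lemma 2.** *If $\gamma\in\Gamma$, $v\in\gamma D$, $x\in C$, $x\ge v$ and $\sigma(x)<\varepsilon$, then $x\in\gamma B$.*

*Proof.* By invariance we may take $\gamma=1$. Suppose $x\notin B$. Since $v$ points into $B$, some $x+sv$ with $s>0$ lies on the frontier of $B$. Write $g(x+sv)=\sigma(x+sv)\,q$ with $g\in\Lambda$ and $q\in Q$. From $(1+s)v\le x+sv\le(1+s)x$ we get
$$(1+s)\inf_D\ell\le\ell\big(g(x+sv)\big)=\sigma(x+sv)\,\ell(q)\le(1+s)\,\sigma(x)\max_Q\ell .$$
Hence $\sigma(x)\ge\varepsilon$. ∎

**Proof of Theorem A.** Fix $x_0\in C$ and $R>0$, and let $Z=\partial C\cap\{\ell\le R\}$. The continuous function $\sigma$ vanishes on the compact set $Z$. So there is $\eta>0$ with $\sigma<\varepsilon$ on $Z+\eta x_0$.

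If $v\in Z\cap\gamma D$, then $v+\eta x_0\in\gamma B$ by Lemma 2. The compact set $Z+\eta x_0\subset C$ meets only finitely many translates of $B$. ∎

## 3. Convex hulls

Let $P$ and $K$ be as in §1. We first check that $K$ is closed. By Carathéodory's theorem, write a convergent sequence in $K$ as $\sum_{i=0}^N\lambda_{ij}v_{ij}+c_j$, a convex combination of points of $P$ plus a point of $\overline C$. Applying $\ell$ shows that each summand is bounded. Pass to a subsequence on which all summands and coefficients converge. If $\lim_j\lambda_{ij}>0$, then $v_{ij}$ converges in $P$. The other summands converge in $\overline C$. So the limit is in $K$.

Since $0\notin K$, the ray through $x\in C$ meets $K$ in a closed half-line. Only its first point is on $\partial K$, because the others lie in the open set $K+C$. The relative interiors of the proper faces partition $\partial K$, so the cells partition $\Omega$. The first point is $x/u(x)$, where
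$$u(x)=\max\{\lambda>0:x\in\lambda K\}.$$
The function $u$ is positive, homogeneous, $\Gamma$-invariant and concave, hence continuous on $C$. Convexity of $K$ also gives
$$u(x+sv)\ge u(x)+s\qquad(v\in K,\ s\ge0).\tag{2}$$

A *support form at $x\in C$* is a linear form $\varphi$ with $\varphi\ge1$ on $K$ and $\varphi(x)=u(x)$. Support forms exist. Indeed, a nonzero form minimized on $K$ at $x/u(x)$ is nonnegative on $\overline C$, so it is positive at $x$ and can be normalized.

**Lemma 3.** *Suppose $u\ge c\sigma$ on $C$ for some $c>0$.*

(a) *Every linear form with $\varphi\ge1$ on $K$ lies in $C^*$.*

(b) *Every proper face $\Phi$ meeting $C$ lies in $\{\varphi=1\}$ for some support form $\varphi$. It is compact and equals $\operatorname{conv}(\Phi\cap P)$.*

(c) *For compact $Q\subset C$, the union of the proper faces meeting $\mathbb R_+Q$ is bounded.*

*Proof.* (a) We have $\varphi\ge u\ge c\sigma$ on $C$. If $\varphi(v)=0$ with $v\in\overline C\setminus\{0\}$, then $\sigma(x+sv)$ is bounded in $s$. This contradicts Lemma 1(b).

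(b) The relative interior of $\Phi$ lies in $C$. A support form $\varphi$ at a relative interior point equals $1$ on $\Phi$. By (a), $K\cap\{\varphi=1\}$ is the convex hull of the compact set $P\cap\{\varphi=1\}$. Now $\Phi$ is a face of this hull.

(c) The support forms at points of $Q$ form a closed set. It is bounded, since these forms are nonnegative on $C$ and each is at most $\max_Qu$ at some point of $Q$. By (a) it is a compact subset of $C^*$. Hence the sets $\overline C\cap\{\varphi=1\}$ are uniformly bounded. The form in (b) is a support form at every point of $\Phi\cap C$, so (c) follows. ∎

## 4. Generalized cusps

### The models

We recall the description of a $\psi$-cusp from [BCL, Introduction and §1]. In suitable linear coordinates the cone over a lift is
$$B=\{w>0,\ \xi_1,\dots,\xi_t>0,\ \tau\ge0\}.$$
Here $\psi_1,\dots,\psi_t>0$ are constants, and $\tau$ and the translation group $T\cong\mathbb R^{n-1}$ are as follows.

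*Type $t<n$.* The coordinates are $(\xi_0,\dots,\xi_t,y,w)$ with $y\in\mathbb R^{n-1-t}$, and
$$\tau=\frac{\xi_0}{w}+\sum_{i=1}^t\psi_i\log\frac{\xi_i}{w}-\frac{|y|^2}{2w^2}.$$
The element $(a,b)\in\mathbb R^t\times\mathbb R^{n-1-t}$ of $T$ acts by
$$\xi_0\mapsto\xi_0+b\cdot y+\big(\tfrac12|b|^2-\psi\cdot a\big)w,\qquad \xi_i\mapsto e^{a_i}\xi_i\ \ (i\ge1),\qquad y\mapsto y+wb,\qquad w\mapsto w .$$

*Type $t=n$.* The coordinates are $(\xi_1,\dots,\xi_n,w)$. We normalize $\sum\psi_i=1$, and $\tau=\sum\psi_i\log(\xi_i/w)$. The group $T$ consists of the maps $\xi_i\mapsto e^{a_i}\xi_i$, $w\mapsto w$ with $\psi\cdot a=0$.

In both cases we multiply these maps by $e^{-\bar a}$, where $\bar a=\frac1N\sum_{i=1}^t a_i$, to make the determinant one. The group $T$ acts transitively on the rays in each level set of $\tau$.

By [BCL], the stabilizer $\Lambda$ of $B$ preserves $\tau$ and normalizes $T$. It is a Bieberbach group with translation lattice $\Lambda_0=\Lambda\cap T$. Thus $\Lambda_0$ is cocompact in $T$, has finite index in $\Lambda$, and is determined by the abstract group $\Lambda$. The Lie algebra of $T$ is spanned by the principal logarithms of the elements of $\Lambda_0$.

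### The hypersurface $D_B$

Let $I=\{0,\dots,t\}$ if $t<n$, and $I=\{1,\dots,n\}$ if $t=n$. For $i\in I$, let $e_i$ be the basis vector of the coordinate $\xi_i$. Put $F=\{\sum_{i\in I}c_ie_i:c_i>0\}$. Define positive numbers with sum $1$ by
$$\alpha_0=\frac{N-t}{N},\quad\alpha_1=\dots=\alpha_t=\frac1N\quad(t<n);\qquad\quad \alpha_i=\frac{1+\psi_i}{N}\quad(t=n).$$

The group $T$ multiplies $e_i$ by $e^{\chi_i}$, with weight $\chi_i=a_i-\bar a$, where $a_0=0$. Substitution gives
$$\sum_{i\in I}\alpha_i\chi_i=0.\tag{3}$$
The map $(\chi_i):T\to\mathbb R^I$ has rank $|I|-1$. Indeed, for $t<n$ we have $\chi_i-\chi_0=a_i$, and for $t=n$ the map is injective. So (3) is the only linear relation, up to scale. Consequently the $\chi_i$ are affinely independent, and the $\alpha_i$ are the barycentric coordinates of $0$.

It follows that the $T$-orbits in $F$ are the sets
$$D=\Big\{\sum c_ie_i\in F:\ \prod c_i^{\alpha_i}=d\Big\},\qquad d>0 .$$
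They are closed in $V$ and are multiples of one another. We let $D_B$ be one of them.

Suppose $\varphi(e_i)>0$ for all $i$. By the weighted arithmetic–geometric mean inequality, $\varphi$ attains its minimum $h_B(\varphi)$ on $D_B$ at exactly one point $p_B(\varphi)$, where
$$h_B(\varphi)=d\prod_i\Big(\frac{\varphi(e_i)}{\alpha_i}\Big)^{\alpha_i},\qquad p_B(\varphi)=h_B(\varphi)\sum_i\frac{\alpha_i\,e_i}{\varphi(e_i)}.\tag{4}$$

The kernel of the action of $T$ on $\operatorname{span}F$ is its unipotent subgroup $\{a=0\}$. So the cusp is rational exactly when $\Lambda_0$ meets this subgroup in a lattice. This proves the remarks on types after Theorem C.

**Lemma 4.**

(a) *Every $v\in\overline F\setminus\{0\}$ points into $B$, and $\tau(x+sv)\to\infty$ for every $x\in C$.*

(b) *We have $w>0$ on $C$, and $\overline C\cap\ker w=\overline F=\overline B\cap\partial C$.*

(c) *If $t<n$ and $1\le i\le t$, then $\overline C\cap\ker\xi_i\subset\overline F$.*

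*Proof.* (a) Fix $q\in B$. The formulas show that $\tau(q+sv)$ increases to $\infty$. In particular $\overline F\subset\overline B$. Choose $\lambda\ge1$ with $\lambda^{-1}q\le x\le\lambda q$. The same inequalities hold for $q+sv$ and $x+sv$, so their Hilbert distance stays bounded.

Fix $\kappa\ge0$. The frontier of $B\cap\{\tau\ge\kappa\}$ in $C$ is compact modulo $\mathbb R_+\Lambda_0$. Hence $\tau$ is bounded on the points of $B$ within any given Hilbert distance of this frontier. The distance from $q+sv$ to the frontier therefore tends to infinity. So $x+sv\in B\cap\{\tau\ge\kappa\}$ for large $s$.

This gives $w(x)=w(x+sv)>0$ for every $x\in C$. As $w(v)=0$, the vector $v$ is on the light cone. This proves (a) and the first assertion of (b).

For the rest we use the following observation.

$(*)$ *If $v\in\overline C$, then no sequence in $\mathbb R_+Tv$ converges to a negative multiple of an $e_i$.*

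Otherwise, since $\Lambda_0$ is cocompact in $T$, a sequence in $\mathbb R_+\Lambda_0v\subset\overline C$ would also converge to such a multiple. Then $\overline C$ would contain the line $\mathbb Re_i$.

(b) Let $v\in\overline C$ with $w(v)=0$. If $y(v)\ne0$, the elements $(0,-j\,y(v))$ of $T$, with $j\to\infty$, contradict $(*)$. So $v=\sum c_ie_i$. If some $c_i<0$, choose $g\in T$ on which $\chi_i$ exceeds the other $\chi_j$. The powers of $g$ contradict $(*)$. Thus $\overline C\cap\ker w=\overline F$.

The formulas show that $B$ is closed in $\{w>0\}$. Hence $\overline B\cap\partial C\subset\ker w$, which gives the last equality.

(c) Suppose $v\in\overline C$, $\xi_i(v)=0$ and $w(v)>0$. Let $a_i\to\infty$ with the other parameters zero. Up to the scalar factor, this sends $\xi_0(v)$ to $-\infty$ and fixes the other coordinates. This contradicts $(*)$. So $w(v)=0$, and (b) applies. ∎

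By the lemma, $\overline F\setminus\{0\}$ is exactly the set of vectors pointing into $B$. Thus $F$ and the family of $T$-orbits in it depend only on the lifted end.

The group $\Lambda$ permutes these orbits through a homomorphism $\Lambda\to\mathbb R_+$. It is trivial on the finite-index subgroup $\Lambda_0$, hence trivial. So $D_B$ is $\Lambda$-invariant, and one scale for each cusp determines an equivariant family $(D_B)_{B\in\mathcal B}$.

We also record the common eigenvectors of $T$, which can be read from the formulas.

- For $t<n$, they are the multiples of the $e_i$. The eigenforms are the multiples of $w,\xi_1,\dots,\xi_t$. The weight $\chi_0$ has multiplicity $N-t\ge2$.
- For $t=n$, there are $N$ distinct weights. The weight of the $w$-axis is $\sum\psi_i\chi_i$, which is interior to the simplex spanned by the $\chi_i$.

In either case $w=w_B$ is, up to a positive scalar, the only eigenform that is positive on $C$ and zero on $F_B$.

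Distinct $B,B'\in\mathcal B$ are disjoint, so no vector points into both. Lemma 4 therefore gives
$$\overline F_B\cap\overline F_{B'}=\{0\},\qquad w_B>0\ \text{ on }\ \overline F_{B'}\setminus\{0\}.\tag{5}$$

## 5. Proofs of Theorems B and C

Let $M$ have generalized cusps. Fix a compact set $Q_0\subset\{\sigma=1\}$ with $C\setminus\bigcup_BB\subset\mathbb R_+\Gamma Q_0$. The sets $B$ are disjoint, closed in $C$ and locally finite. Hence a connected subset of their union lies in one of them.

**Proposition 5.** *Let $P_B\subset F_B$ be an equivariant family of nonempty sets closed in $V$, and let $P=\bigcup P_B$. Then $P$ is closed, and $u\ge c\sigma$ for some $c>0$. Every proper face of $K$ meeting $C$ meets at least two of the $P_B$. There is a bounded set that contains a translate of each such face.*

*Proof.* By Lemma 4(a) and Theorem A, a bounded set meets only finitely many $P_B$. So $P$ is closed.

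On $\mathbb R_+\Gamma Q_0$, the bound $u\ge c\sigma$ follows from compactness. It remains to prove it on one $B$ from each of the finitely many orbits.

Write $T=\Lambda_0T_0$ with $T_0$ compact. Choose $q$ with $\tau(q)=0$, and choose $v\in F_B$. The set $T_0v$ is compact in $F_B$. After multiplying $v$ by a large number, we have $T_0v\subset P_B+\overline F_B\subset K$.

As $s$ ranges over $[0,\infty)$, so does $\tau(q+sv)$. Hence every point of $B$ is, modulo $\mathbb R_+\Lambda_0$, of the form $x=gq+s\,gv$ with $g\in T_0$. By (2) and compactness, there are constants $c_1,c_2>0$ with
$$u(x)\ge u(gq)+s\ge c_1(1+s),\qquad\sigma(x)\le c_2(1+s).$$
This proves the bound, so Lemma 3 applies.

Let $\Phi$ be a proper face meeting $C$. Since $\Phi=\operatorname{conv}(\Phi\cap P)$ and each $F_B$ is a convex subset of $\partial C$, the face $\Phi$ meets two different sets $P_B$ and $P_{B'}$.

Let $x$ be in the relative interior of $\Phi$. For $v\in\Phi$, the ray $x+sv$ stays in the cone over that relative interior. By Lemma 4(a), this connected cone meets both $B$ and $B'$. It therefore meets $\mathbb R_+\Gamma Q_0$. Now apply Lemma 3(c) to $Q_0$. ∎

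**Proof of Theorem B.** Apply Proposition 5 with $P_B=D_B$. Let $\Phi$ be a proper face meeting $C$, and take $\varphi\in C^*$ as in Lemma 3(b).

The compact set $\Phi$ meets $D_B$ for only a finite set $S$ of labels, by Theorem A. A point of $\Phi\cap D_B$ minimizes $\varphi$ on $D_B$. Therefore
$$\Phi=\operatorname{conv}\{p_B(\varphi):B\in S\}.\tag{6}$$
Each listed point is a vertex, because by (5) the form $w_B$ vanishes at $p_B(\varphi)$ and is positive at the others.

An element of $\Gamma$ preserving $\Phi$ fixes the barycentre of its vertices. This point is in $C$, so the element is trivial. As distinct cells are disjoint, each cell embeds in $M$. This proves (1).

Part (2) follows from Theorem A, applied to the bounded sets in Proposition 5 and Lemma 3(c).

With one cusp, a change of scale only rescales $K$. If all types are $0$, each $D_B$ is a point, so a cell is determined by its labels and (2) gives finiteness. Finally, $\partial K\cap C\subset\operatorname{conv}P\subset K$. So each ray of $C$ first meets $K$ where it first meets the closed convex hull of $P$, which is the set used in [CL]. ∎

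**Proof of Theorem C(1).** Let $v\in F_B$. Then $\Lambda v$ lies in a multiple of $D_B$. By Theorem A, $\Gamma v$ is bounded away from $0$, and it is discrete if and only if $\Lambda_0v$ is. The orbit map identifies the image of $T$ in $GL(\operatorname{span}F_B)$ with the closed set $Tv$. So $\Lambda_0v$ is discrete exactly when the cusp is rational.

Conversely, suppose $\Gamma v$ is bounded away from $0$, and fix $x\in C$. We use a recurrence argument, as in [EP, CL]. Suppose $x+s_jv\notin\bigcup B$ for some sequence $s_j\to\infty$. Write $\gamma_j(x+s_jv)=\sigma(x+s_jv)\,q_j$ with $q_j\in Q_0$. Then
$$0\le\gamma_jv\le\sigma(v+x/s_j)\,q_j\longrightarrow0,$$
a contradiction.

So the ray eventually stays in one $B$, and $v\in\overline B\cap\partial C=\overline F_B$. Suppose its $e_m$-coordinate vanishes. Since (3) is the only relation, some $g\in T$ has $\chi_i=-1$ for all $i\ne m$. Then $g^jv\to0$. By cocompactness $\Lambda_0v$ accumulates at $0$, again a contradiction. Thus $v\in F_B$. ∎

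**Proof of Theorem C(2).** Such a union $P$ is discrete by (1). Apply Proposition 5 with $P_B=P\cap F_B$. A bounded set contains finitely many points of $P$, and so finitely many of the faces in Lemma 3(b). Proposition 5 and Lemma 3(c) now give a finite ideal decomposition.

For the canonical choice, call $B\ne B'$ *adjacent* if both label one cell in Theorem B. Put
$$P_B=\{p_B(w_{B'}):B'\text{ adjacent to }B\}\subset D_B .$$
This is defined by (5), and it does not depend on the scale of $w_{B'}$. The family is equivariant. Its union consists of finitely many orbits, by Theorem B(2).

It remains to show that $P_B\ne\emptyset$. Every cell has at least two labels, so it suffices to show that $B$ labels some cell.

Take $v\in D_B$, $x_0\in C$ and $x_j=v+x_0/j$. Let $u$ be the function for Theorem B, and put $z_j=x_j/u(x_j)$. Since $u(x_j)\ge1$, we have $w_B(z_j)\to0$ and $\ell(z_j)\le R$ for some $R$.

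Write $z_j$ as a convex combination of the vertices of its face. At least half the weight is on vertices with $\ell\le2R$. The set $\bigcup_{B'\ne B}D_{B'}\cap\{\ell\le2R\}$ is compact by Theorem A, so $w_B$ has a positive lower bound on it by (5). Hence for large $j$ one of the vertices lies in $D_B$. ∎

**Proof of Theorem C(3).** Let $\Pi=\operatorname{conv}(v_1,\dots,v_m)$ be one of the polytopes. By (1), each $v_i$ lies either in $C$ or in $F_{B_i}$ for a lift $B_i$ of a rational cusp.

Every $x\in\Pi\cap C$ satisfies $x\ge v_i/m$ for some $i$. If $v_i\in C$, then $\sigma(x)\ge\sigma(v_i)/m$. Otherwise, Lemma 2 applied to the orbit of $v_i/m$ under the stabilizer of $B_i$ shows that $x\in B_i$ or $\sigma(x)\ge\varepsilon_i$, for a constant $\varepsilon_i>0$.

So, outside the $B_i$, the set $\Pi\cap C$ lies in a compact subset $\Pi\cap\{\sigma\ge\varepsilon'\}$ of $C$. Thus $M$ is covered by a compact set and its rational cusps. It has no other cusps. ∎

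The following consequence extends a theorem of Luo, Schleimer and Tillmann [LST], and uses their method.

**Corollary 6.** *If $M$ has generalized cusps, all rational, then a finite cover of $M$ has a finite triangulation by nondegenerate ideal projective simplices.*

*Proof.* Take $P$ as in Theorem C(2). The matrix entries of $\Gamma$ and the coordinates of $P$ lie in a finitely generated subring of $\mathbb R$. In this ring, any finitely many nonzero elements survive in some finite quotient field. So we can choose a finite quotient in which the vertices of each of finitely many representative faces stay distinct.

Let $\Gamma'$ be the corresponding normal congruence subgroup. The vertices of every cell then lie in distinct $\Gamma'$-orbits. Order these orbits. Triangulate the cells by induction on dimension, coning each from its least vertex to the faces not containing that vertex. The triangulations agree on common faces and are $\Gamma'$-invariant. ∎

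## 6. Proof of Theorem D

A subscript $k$ refers to the $k$-th structure. Lift the developing maps to the sphere of rays so that they still converge. Their holonomies then converge in $SL^\pm(V)$. We identify the lifted cusps of all the structures through the ends of the underlying manifold.

It suffices to prove each convergence claim after passing to a subsequence of an arbitrary subsequence. So assume $\overline C_k\to C_\infty$. This is a closed $\Gamma$-invariant convex cone containing $\overline C$.

**Step 1: the cusp data converge.** Fix $B$. The subgroup $\Lambda_0$ of $\pi_1M$ does not depend on $k$. Its holonomies have positive eigenvalues, so their logarithms converge. Hence the parametrizations $\Lambda_0\otimes\mathbb R\to T_k$ converge to that of $T$. We regard all weights as linear forms on $\Lambda_0\otimes\mathbb R$.

Assume the type of $T_k$ is constant. Normalize $e_{i,k}$ and $w_k$ to have norm one, and assume that they and the $\alpha_{i,k}$ converge. The limits of $e_{i,k}$ are eigenvectors of $T$, and $\omega_B=\lim w_k$ is an eigenform that is nonnegative on $C_\infty$.

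We claim that each $\lim e_{i,k}$ is a multiple of some $e_j$, and that $\overline C\cap\ker\omega_B\subset\overline F_B$.

- If $t<n$, this follows from the list of eigenvectors and Lemma 4(b),(c).
- If $t=n$, then $T_k$ has $N$ distinct weights for large $k$, so it has type $n$. Its interior weight converges to the interior weight of $T$. Hence the $e_{i,k}$ converge to multiples of the $e_j$, and $\omega_B$ is a multiple of $w$.

There are two distinct lifts $B,B'$ by Proposition 5. By the claim and (5), $\omega=\omega_B+\omega_{B'}$ lies in $C^*$. It is also nonnegative on $C_\infty$. Thus $\lim e_{i,k}$ is a *positive* multiple of some $e_{j(i)}$.

Now pass to the limit in $\sum_i\alpha_{i,k}\chi_{i,k}=0$. Uniqueness of barycentric coordinates gives
$$\sum_{i:\,j(i)=j}\alpha_{i,k}\longrightarrow\alpha_j\qquad(j\in I).\tag{7}$$
In particular every $j$ occurs. So each point of $F_B$ is a limit of points of $\partial C_k$, and cannot be interior to $C_\infty$.

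**Step 2: $C_\infty=\overline C$.** Otherwise some $v\in\partial C$ is interior to $C_\infty$. It is nonzero because $\omega\ge0$ on $C_\infty$, and it lies in no $F_B$ by Step 1. Theorem C(1) gives $\gamma_j\in\Gamma$ with $\gamma_jv\to0$.

Choose $x\in C$ with $v-x\in C_\infty$. Then $\omega(\gamma_jx)\le\omega(\gamma_jv)\to0$, so $\gamma_jx\to0$. This contradicts $\sigma(\gamma_jx)=\sigma(x)>0$.

So $\ell\in C_k^*$ for large $k$. Choose the scales so that $h_{B,k}(\ell)=h_B(\ell)$ for one $B$ in each orbit. By (4), (7) and equivariance, every $B$ satisfies
$$p_{B,k}(\varphi_k)\to p_B(\varphi)\quad\text{whenever }\varphi_k\to\varphi\in C^*.\tag{8}$$
Since $D_B=Tp_B(\ell)$, each point of $D_B$ is a limit of points of $D_{B,k}$.

**Step 3: uniform discreteness.** We claim that for each $R$ there is a finite set $S_R\subset\mathcal B$ such that, for large $k$, the set $D_{B,k}$ meets $\{\ell\le R\}$ only if $B\in S_R$.

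Fix the cusp neighbourhoods of the limit structure as subsets of the manifold. Let $B_k$ be the cone over the $k$-th developed image of the lift corresponding to $B$. It contains a sufficiently deep lifted cusp of the $k$-th structure. So $D_{B,k}$ points into $B_k$, by Lemma 4(a).

For each orbit representative $B$, take the set $Q$ in (1) to be the developed image of a fixed compact set, normalized by $\sigma_k=1$. These sets converge by Lemma 1(c), and the numerator of (1) is constant. So Lemma 2 holds with one $\varepsilon>0$ for all $B$ and all large $k$.

Choose $Z$, $x_0$ and $\eta$ as in the proof of Theorem A. Choose a compact neighbourhood $Y\subset C$ of $Z+\eta x_0$ on which $\sigma<\varepsilon$. For large $k$ we have $x_0\in C_k$, $Y\subset C_k$, $\sigma_k<\varepsilon$ on $Y$, and
$$(\partial C_k\cap\{\ell\le R\})+\eta x_0\subset Y .$$
So if $D_{B,k}$ meets $\{\ell\le R\}$, then $B_k$ meets $Y$.

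Take a closed ball $U$ in the universal cover whose limit developed image contains $\mathbb P(Y)$ in its interior. By homotopy invariance of degree, its $k$-th developed image contains $\mathbb P(Y)$ for large $k$. The developing maps are injective. So $B_k$ can meet $Y$ only if the corresponding lift meets $U$. There are finitely many such lifts, which proves the claim.

Together with (8), the claim shows that $\ell$ has a uniform positive lower bound on the sets $K_k$.

**Step 4: conclusion.** Let $x_k\to x\in C$. Let $\Phi_k$ be any proper face of $K_k$ containing $x_k/u_k(x_k)$, with support form $\varphi_k$.

By Step 3, the numbers $\varphi_k(x_k)=u_k(x_k)$ are bounded. The forms $\varphi_k$ are nonnegative on a fixed ball about $x$, so they are bounded too. Assume $\varphi_k\to\varphi$. Then $\varphi\ge0$ on $\overline C$, and $\varphi\ge1$ on every $D_B$ by Step 2. By Lemma 3(a), $\varphi\in C^*$.

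The faces $\Phi_k$ are therefore uniformly bounded. By Step 3 we may assume that their label set $S$ is constant. By (6) and (8),
$$\Phi_k\longrightarrow\operatorname{conv}\{p_B(\varphi):B\in S\}\subset K\cap\{\varphi=1\}.$$
The limit contains $x/\varphi(x)$. Hence $u(x)=\varphi(x)=\lim u_k(x_k)$, which proves (1). The points $p_B(\varphi)$ with $B\in S$ are vertices of the face $K\cap\{\varphi=1\}$, by the proof of Theorem B. This proves (2). ∎

## 7. Proof of Theorem E

We use two known facts.

- By Benzécri's compactness theorem, Hilbert balls of a given radius have volume bounded below, and Vinberg's equivariant duality map $\Omega\to\Omega^*=\mathbb P(C^*)$ is bi-Lipschitz (see [CLT1, §6]). In particular $\Omega^*/\Gamma$ has finite volume.
- Let $L^*$ be the dual lattice and $H=\operatorname{conv}(C^*\cap L^*)$. Then $H$ is closed and locally polyhedral. For each vertex $\theta$ of $H$, the set of $x\in V$ whose minimum on $H$ is attained at $\theta$ is an $N$-dimensional rational polyhedral cone in $\overline C$. These cones cover $C$. See [Lo, Theorem 2.2 and Proposition 3.5]. These statements involve no group action.

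**Step 1: $H$ has finitely many orbits of vertices.** Let $\theta\ne\theta'$ be vertices. They lie in $C^*\cap L^*$. We have $2\theta-\theta'\notin C^*$, since otherwise $\theta$ would be the midpoint of two distinct points of $H$. Thus $\sup_C\theta'/\theta\ge2$, and likewise $\sup_C\theta/\theta'\ge2$. Their Hilbert distance is therefore
$$\tfrac12\log\Big(\sup_C\frac{\theta'}{\theta}\cdot\sup_C\frac{\theta}{\theta'}\Big)\ge\log2 .$$
So the open balls of radius $\frac12\log2$ about the vertices are disjoint, and $\Gamma$ permutes them freely. Finite volume gives the claim.

After subdividing, we find that $C$ is covered by the translates of finitely many $N$-dimensional simplicial cones $\Pi_1,\dots,\Pi_m$ with generators in $L\cap\overline C$. As $M$ is noncompact, some generator lies in $\partial C$. So $P\ne\emptyset$.

**Step 2: $u\ge c\sigma$.** Each generator lies in $P$ or in $C$. So all generators lie in $c_1K$ for some $c_1>0$. Suppose $x=\sum\lambda_ig_i\in C$, where $\lambda_i\ge0$ and the $g_i$ are the generators of one $\Pi_j$. Then $u(x)\ge c_1\sum\lambda_i$, while $\sigma(x)\le c_2\sum\lambda_i$ for a constant $c_2$. Invariance gives the bound on all of $C$.

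Since $P$ is discrete, Lemma 3 shows that the cells form a locally finite decomposition into ideal polytopes. Each is a face of an $n$-dimensional one. It remains to show that the $n$-dimensional faces of $K$ meeting $C$, which we call facets, have finitely many orbits.

**Step 3: bounded denominators.** We adapt Voronoi's argument for perfect forms. Let $\varphi$ be the support form of a facet, and let $v_1,\dots,v_N$ be linearly independent vertices of it. Put $x=\sum v_i\in C$. The set $J_x$ contains the parallelepiped spanned by the $v_i$. Hence
$$|\det(v_1,\dots,v_N)|\le\sigma(x)^N\le\big(\varphi(x)/c\big)^N=(N/c)^N .$$
So the $v_i$ generate a sublattice of bounded index in $L$. Since $\varphi(v_i)=1$, there is one positive integer $r$ with $r\varphi\in L^*$ for every facet.

**Step 4: finiteness.** Fix $\Pi_j$, with generators $g_1,\dots,g_N$. The vectors $(r\varphi(g_i))_i$, taken over all facets, lie in $\mathbb N^N$. By Dickson's lemma (compare [Lo, Lemma 3.7]), there is a finite set $A_j$ of facet forms such that every facet form $\varphi$ satisfies $\varphi\ge\varphi_0$ on $\Pi_j$ for some $\varphi_0\in A_j$.

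Suppose the cone over the facet of $\varphi$ meets the interior of $\Pi_j$ at $x$. Then $\varphi(x)=u(x)\le\varphi_0(x)$. So $\varphi-\varphi_0$ is nonnegative on $\Pi_j$ and vanishes at an interior point. Hence $\varphi=\varphi_0\in A_j$.

The cone over any facet has nonempty interior, so it meets the interior of a translate of some $\Pi_j$. There are therefore finitely many orbits of facets. ∎
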